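# Persuasion by Growing and Merging: Solving Optimal Productive Transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the one-dimensional Bayesian persuasion problem with non-linear preferences, under the single-dippedness condition of Kolotilin, Corrao, and Wolitzky, for every prior with a positive continuous density. The sender's value, as a function of an interval of states, is the unique classical solution of a Hamilton–Jacobi equation whose Hamiltonian is the two-state persuasion problem. This equation gives necessary and sufficient conditions for building the optimal signal by growing and merging intervals. With analytic utilities, the number of branches in this construction has a bound that does not depend on the prior. If the density is also analytic, the optimal signal consists of finitely many analytic pieces, each of one of three explicit kinds. The results apply equally to matching with peer effects, robust option pricing, and gerrymandering.

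*JEL Classification:* C61, C78, D82, D83

## 1. Introduction

Bayesian persuasion is well understood in two cases. With two states, the solution is the concavification of Kamenica and Gentzkow (2011). With a continuum of states and preferences that depend only on the posterior mean, it is described by Dworczak and Martini (2019), Kleiner, Moldovanu, and Strack (2021), and Arieli et al. (2023).

For non-linear preferences, the main general results are those of Kolotilin, Corrao, and Wolitzky (2025, henceforth KCW). Under a curvature condition, they show that optimal signals pool states in pairs, with more extreme pairs inducing higher actions. They solve two polar cases, full disclosure and negative assortative disclosure. Between these lie many possible patterns, and KCW leave the full characterization of optimal signals as an open issue. In particular, their results do not say which pattern is optimal for a given prior, or whether that pattern has a finite description.

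This paper answers both questions under KCW's curvature condition, with its strict part imposed on derivatives. We provide three results.

First, we reduce the problem to two-state problems. Optimal pairs never cross, so a signal can be built from the inside out. An interval of states can *grow* by adding mass at its two ends, which poses a two-state problem, or it can *merge* with an adjacent interval. The sender's value on intervals is the unique $C^1$ solution of the corresponding Hamilton–Jacobi equation, and this solution identifies the optimal steps (Theorem 1).

Second, with analytic utilities the construction is a finite tree. The number of its branches is bounded by a constant that depends only on preferences (Theorem 2).

Third, if the density is also analytic, the optimal signal has finitely many pieces (Theorem 3). Each piece discloses an interval, pairs two intervals according to KCW's differential equations, or pairs two intervals along a prior-independent curve while disclosing what remains of the lower one. No other behavior occurs, and no genericity assumption is needed. This is the hardest of the three results. Analyticity alone does not prevent infinitely many switches in control problems (Fuller, 1963), and the proof must exclude several ways in which switches could accumulate.

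The idea that non-crossing leads to a recursion over intervals comes from transport with concave costs: see McCann (1999), Nechaev, Sobolevski, and Valba (2013), and Boerma et al. (2023). There the two sides of the market are given and matches are one-to-one. Here the sender chooses which states are on each side and in what proportions they are pooled. In martingale transport, Beiglböck and Juillet (2016) and Henry-Labordère and Touzi (2016) construct the single-dipped coupling for a *given* distribution of actions, whereas we must find that distribution. Theorem 2 is analogous to the finiteness of the medial axis of an analytic planar domain (Choi, Choi, and Moon, 1997). Our starting point is the duality of KCW, which builds on Dworczak and Kolotilin (2024).

**Organization.** Section 2 presents the model. Section 3 gives the recursive solution. Section 4 establishes its finite structure. Section 5 gives applications and examples. Section 6 concludes. Proofs are in the Appendix.

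## 2. The Persuasion Problem

### 2.1. Model

The state $x\in[0,1]$ has prior $\phi$ with a continuous density $f>0$. The receiver takes an action $y\in[0,1]$. The sender's utility is $V(y,x)$, and the receiver's marginal utility is $u(y,x)$. A posterior $\mu$ induces the action $\gamma(\mu)$ that solves $\int u(y,x)\,d\mu=0$, and gives the sender
$$W(\mu)=\int V(\gamma(\mu),x)\,d\mu .$$
A *signal* is a distribution $\tau$ of posteriors with mean $\phi$. The sender maximizes $\int W\,d\tau$.

**Assumption 1.** $V$ and $u$ are smooth near $[0,1]^2$, with $V_y>0$, $u_x>0>u_y$, and $u(y,y)=0$.

The conditions $u_y<0$ and $u(y,y)=0$ are normalizations in KCW's model. Disclosing state $x$ yields $p_0(x):=V(x,x)$.

**Assumption 2.** For all $y$ and all $y_1\le y_2$, the ratios $u_{yx}(y,x)/u_x(y,x)$ and $V_{yx}(y_2,x)/u_x(y_1,x)$ have non-negative derivatives in $x$. For one of the two ratios, the derivative is everywhere positive.

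When $u=x-y$, Assumption 2 says that $V_{yxx}>0$. In general it implies that, for every $q>0$ and $r\in\mathbb R$, the function $G(x)=V_y(y,x)+q\,u_y(y,x)+r\,u(y,x)$ satisfies
$$\frac{d}{dx}\,\frac{G'(x)}{u_x(y,x)}>0. \tag{1}$$
Thus $G$ is strictly convex as a function of $u(y,x)$.

We maintain both assumptions throughout. "Analytic" means real-analytic on a neighborhood of the domain.

### 2.2. Prices and Pairs

We use the following results of KCW (Lemma 1, Theorem 1, Remark 1, and Theorem 4 in the November 2023 arXiv version).

**Lemma 1 (KCW).** *An optimal signal exists. Moreover:*

1. *There is a unique Lipschitz function $p$ such that $\int p\,d\mu\ge W(\mu)$ for all $\mu$ and $\int p\,d\phi$ is the sender's value. A signal is optimal iff it is supported on the compact set $\Lambda=\{\mu:\int p\,d\mu=W(\mu)\}$.*
2. *For $\mu\in\Lambda$, let $y=\gamma(\mu)$ and $q=-\int V_y\,d\mu\big/\int u_y\,d\mu$. Then $V(y,x)+q\,u(y,x)\le p(x)$ for all $x$, with equality on $\operatorname{supp}\mu$.*
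3. *If $\mu,\mu'\in\Lambda$ and a point of $\operatorname{supp}\mu'$ lies strictly between two points of $\operatorname{supp}\mu$, then $\gamma(\mu)>\gamma(\mu')$.*

We call $p$ the *price* and call posteriors in $\Lambda$ *tight*. By part 3, a tight posterior is either degenerate or a *pair*, with a lower state $a$, an upper state $b>a$, and *span* $[a,b]$. The states whose disclosure is tight form the closed set
$$D=\{x:p(x)=p_0(x)\}.$$

**Lemma 2.** *(1) The spans of two tight pairs are nested or have disjoint interiors. (2) The span of each tight pair meets $D$. (3) The optimal signal is unique.*

KCW prove uniqueness under a regularity condition on $\Lambda$. The short argument in the Appendix does not need it.

## 3. The Recursive Solution

### 3.1. Plans

The building block is the two-state problem. Let
$$w(a,b,\rho)=W(\rho\delta_a+(1-\rho)\delta_b),$$
and let $\hat w$ be the concave envelope of $w$ in $\rho$. Thus $\hat w(a,b,\rho)$ is the sender's value when the prior is $\rho\delta_a+(1-\rho)\delta_b$.

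A *growth path* is a Lipschitz family of intervals $[a(t),b(t)]$ satisfying, for almost every $t$,
$$-f(a)\,\dot a=\rho(t),\qquad f(b)\,\dot b=1-\rho(t),\qquad \rho(t)\in[0,1].$$
Mass is added at unit rate, and a share $\rho(t)$ of it is added at the lower end.

A *plan* builds $[0,1]$ from finitely many single points, its *seeds*, in finitely many steps. Each step either grows an interval along a path or merges two adjacent intervals $[a,c]$ and $[c,b]$. A plan *generates* a signal by applying an optimal two-state signal to the mass added at each instant. Its value is the sum over its paths of
$$\int \hat w(a(t),b(t),\rho(t))\,dt .$$

### 3.2. The Value Equation

Let $J(a,b)$ be the sender's value for the restriction of $\phi$ to $[a,b]$, without normalizing its mass. We seek $J(0,1)$ and a signal that attains it.

For a $C^1$ function $U$ on $\{0\le a\le b\le1\}$, define the marginal values of the two ends by
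$$P_1=-U_a/f(a),\qquad P_2=U_b/f(b).$$
The largest profit from pooling the two ends at these values is
$$H(a,b)=\max_{\rho\in[0,1]}\big\{w(a,b,\rho)-\rho P_1-(1-\rho)P_2\big\}.$$
The *value equation* consists of three conditions.

- **(V1)** If $a=b$, then $U=0$ and $P_1=P_2=p_0(a)$.
- **(V2)** $H(a,b)\le0$, and $U(a,b)\ge U(a,c)+U(c,b)$ for all $c\in(a,b)$.
- **(V3)** If $a<b$, then $H(a,b)=0$, or $U(a,b)=U(a,c)+U(c,b)$ for some $c\in(a,b)$.

**Theorem 1.**

1. *$J$ is the unique $C^1$ solution of the value equation.*
2. *$J(0,1)$ is the supremum of the values of plans.*
3. *A plan generates the optimal signal iff each merge satisfies $J(a,b)=J(a,c)+J(c,b)$ and, almost everywhere along each path,*
$$\hat w(a,b,\rho)=\rho P_1+(1-\rho)P_2,$$
*where $P_1$ and $P_2$ are computed from $J$.*

To see the intuition, consider the lowest state $a$ of an interval. If it is disclosed, or paired with the highest state $b$, then a thin outer layer can be removed, and $H=0$. Otherwise it is paired with an interior state $c$. No pair can cross this one, so the problem splits at $c$.

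Theorem 1 replaces a search over distributions of posteriors by an equation in two variables. The equation on an interval involves only shorter intervals, and it requires no guess about the disclosure pattern.

**Remark 1.** Part 2 also holds without the strict clause of Assumption 2, and hence covers the linear case. Indeed, adding $\varepsilon\int_0^y\int_0^x e^{x'}u_x(y',x')\,dx'dy'$ to $V$ restores the strict clause and changes the value of every signal and plan by $O(\varepsilon)$.

**Remark 2.** All our results have single-peaked counterparts, obtained by reflecting states and actions. The sign of $V_y$ enters the proofs only through Lemma 1 and (1).

## 4. The Finite Structure of Optimal Signals

### 4.1. Finitely Many Branches

Theorem 1 leaves open whether a finite plan attains the value. With analytic utilities it does, and the size of the plan is bounded by preferences alone.

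**Theorem 2.** *Suppose $V$ and $u$ are analytic. There exists $N$, depending only on $V$ and $u$, such that for every prior at most $N$ tight pairs have spans with pairwise disjoint interiors. The optimal signal is generated by a plan with at most $N$ seeds.*

Each branch contains a pair that the sender is willing to pool. By Lemma 2, it also contains a state in $D$, and no two states in $D$ can be profitably pooled. Many branches in a short interval would therefore force the gain from pooling to oscillate. The curvature condition prevents this, because it makes the zero set of this gain locally a single smooth curve.

### 4.2. Finitely Many Arcs

We now describe the signal along the branches. An *arc* consists of two open intervals $A$ and $B$, with $A$ to the left of $B$, an analytic decreasing bijection $a:B\to A$, and an analytic increasing function $y$ on $B$. Each state $b\in B$ is always pooled with $a(b)$ and induces $y(b)$.

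For $a<y<b$, let $q(a,y,b)$ and $r(a,y,b)$ solve the two linear equations
$$V_y(y,x)+q\,u_y(y,x)+r\,u(y,x)=0,\qquad x\in\{a,b\}. \tag{2}$$
An arc is *pure* if it uses all the mass of $A$ and satisfies
$$u(y,a)f(a)\,da=u(y,b)f(b)\,db,\qquad dq=r\,dy. \tag{P}$$
These are KCW's equations for negative assortative disclosure. An arc is *mixed* if the remaining mass of $A$ is disclosed and
$$V(y,a)+q\,u(y,a)=p_0(a),\qquad V_x(y,a)+q\,u_x(y,a)=p_0'(a). \tag{M}$$
Equations (M) do not involve the prior. KCW's example of a stochastic optimal signal is of this kind.

**Theorem 3.** *Suppose $V$, $u$, and $f$ are analytic. Then finitely many points cut $[0,1]$ into open intervals such that, under the optimal signal, each interval is either fully disclosed or is one of the two intervals of a pure or mixed arc. The price $p$ is analytic on each interval.*

The optimal signal is thus described by finitely many numbers, together with (P) and (M). It switches only finitely often between disclosure and pairing, and between randomized and deterministic treatment of states. The action induced along a branch also jumps only finitely often.

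The proof treats three kinds of switches separately.

- **Lower states** could enter and leave $D$ repeatedly. We compare their supply with the mass that upper states would demand at the prices $p_0$. The difference has a constant sign near the limit point, and either sign rules out repeated switches.
- **Actions** could jump repeatedly near a degenerate two-state problem. The curvature condition pushes the path away from the degeneracy too quickly for this to occur.
- **Upper states** could enter and leave $D$ repeatedly. This is excluded by the monotonicity of an auxiliary curve.

At a seed the two ends of the interval collide, and a third-order expansion is needed to apply these arguments.

## 5. Applications and Examples

### 5.1. Matching, Option Pricing, and Gerrymandering

KCW show that the model describes several assignment problems. Our theorems apply to each, with an analytic density in the case of Theorem 3.

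*Matching with peer effects.* A worker of ability $x$, in a firm with mean ability $y$, produces $v(x)z(y)$. Suppose $v$ and $z$ are analytic, with $v>0$, $v''>0$, and $z'>0$. Then the equilibrium sorts workers into finitely many ability brackets, each segregated or matched with one other bracket. The wage schedule $p$ is piecewise analytic.

*Option pricing.* An option pays $V(y,x)$ when an asset's prices in two periods are $y$ and $x$, and only the law of $x$ is known. If $V_{yxx}>0$, the highest arbitrage-free price is $J(0,1)$. The condition $V_y>0$ is without loss here, since adding a multiple of $y$ shifts all values by a constant.

*Gerrymandering.* In the model of Kolotilin and Wolitzky (2023) with normal shocks, $V(y)$ is a normal distribution function, and $u$ is a normal distribution function of $x-y$ less one half. Assumption 2 holds. Theorem 1 therefore determines the optimal districting plan for any relative size of the two shocks, and Theorem 3 shows that it uses finitely many brackets of voter types.

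### 5.2. Examples

**Example 1 (Solving the Value Equation).** Let the prior be uniform, $u=x-y$, and
$$V=(y-x)-k(y-x)^2+(y-x)^3/3,\qquad 0<k<1/3 .$$
With $s=b-a$, we have $w=\rho(1-\rho)s^2[(1-2\rho)s/3-k]$. Its maximum over $\rho$, denoted $w^*(s)$, is non-decreasing, and it is zero iff $s\le3k$. The function $\int_0^{b-a}w^*(s)\,ds$ satisfies (V1)–(V3), so it equals $J$. For $s>3k$, the maximizer is
$$\rho(s)=\frac12-\frac{k+\sqrt{k^2+s^2/3}}{2s}.$$
The optimal signal discloses $[a_0,a_0+3k]$, where $a_0=\int_{3k}^1\rho(s)\,ds$. It pairs all other states along one pure arc surrounding this interval. This is neither full nor negative assortative disclosure.

**Example 2 (Many Branches).** No bound in Theorem 2 works for all preferences. Divide $[0,1]$ into $n$ equal intervals $I_i$ with midpoints $c_i$. Let the prior be uniform, $u=x-y$, and
$$V=Ly+y^2/2-M\prod_i(y-c_i)^2+\varepsilon yx^2,$$
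with $M$ large and then $L$ large. At $\varepsilon=0$, the convex price $Lx+\max_i(c_ix-c_i^2/2)$ lies above $V$ and touches it only at the $c_i$. Hence the only optimal outcome sends $I_i$ to action $c_i$, and optimal outcomes converge to it as $\varepsilon\downarrow0$.

For small $\varepsilon>0$, each $I_i$ must then contain a pair. Otherwise, a non-vanishing mass of states outside $I_i$ would induce actions near $c_i$. So there are at least $n$ branches.

## 6. Conclusion

Under single-dippedness, non-linear persuasion with a continuum of states reduces to two-state concavifications arranged along a tree. One equation determines the tree, and with analytic primitives the resulting signal has a finite description.

Several issues remain open. Our bound on the number of branches is not explicit, and we do not bound the number of arcs. The value equation will usually have to be solved numerically, and it would be useful to have schemes with sharp error rates. Finally, the recursion relies on non-crossing, so problems whose curvature changes sign require other methods.

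## Appendix A. Proofs

### A.1. Proof of Lemma 2

(1) If two tight pairs had states $a<a'<b<b'$, Lemma 1(3) would make each action strictly larger than the other.

(2) Suppose a span $S$ misses $D$. Since $\Lambda$ is closed, the lengths of tight spans inside $S$ have an infimum $L>0$. Take such a span of length less than $3L/2$. Almost every state belongs to a tight posterior, so some state near its midpoint belongs to a tight pair. By (1), that pair has length less than $L$, a contradiction.

(3) Call $b$ *exceptional* if it is the upper state of a tight pair and also belongs to another tight posterior. By Lemma 1(3), the two actions differ. Denote them by $y<y'$. Then $b$ is the upper state of a pair with action $y$. Assign to $b$ the interval $(y,\min\{y',b\})$.

Let $\tilde b>b$ be another exceptional state, whose corresponding pair has lower state $\tilde a$ and action $\tilde y$. If $\tilde a<b$, then $\tilde y>y'$ by Lemma 1(3). Otherwise $\tilde y>b$. The assigned intervals are therefore disjoint, so there are only countably many exceptional states.

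Thus almost every upper state of a tight pair can be used only in that pair. The prior then fixes the mass on the pairs, and the remaining mass must be disclosed. ∎

### A.2. Proof of Theorem 1

**Step 1: $J$ is $C^1$.** For $a<b$, Lemma 1 applied to $[a,b]$ gives a unique price $p^{ab}$. Let $C=\max|V_y|/\min|u_y|$. For every $y\in[0,1]$ and every $\mu$ supported in $[a,b]$,
$$\int (V(y,x)-p^{ab}(x))\,d\mu\le \int V(y,x)\,d\mu-W(\mu)\le C\Big|\int u(y,x)\,d\mu\Big| .$$
By the minimax theorem, there is $q(y)\in[-C,C]$ with $V(y,\cdot)+q(y)u(y,\cdot)\le p^{ab}$ on $[a,b]$.

Let $\mathcal P$ be the uniform closure of the functions $\sup_y\{V(y,\cdot)+q(y)u(y,\cdot)\}$ on $[0,1]$, over all $q$ with $|q|\le C$. This set is compact and uniformly Lipschitz. Each of its members $\tilde p$ satisfies $\int\tilde p\,d\mu\ge W(\mu)$ for all $\mu$. Hence
$$J(a,b)=\min_{\tilde p\in\mathcal P}\int_a^b\tilde p\,d\phi ,$$
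and every minimizer equals $p^{ab}$ on $[a,b]$.

By Danskin's envelope theorem, $J$ is differentiable for $a<b$, with $P_1=p^{ab}(a)$ and $P_2=p^{ab}(b)$. These values are continuous by compactness of $\mathcal P$. As $a,b\to c$, the average of $p^{ab}$ over $[a,b]$ tends to $p_0(c)$, and so $P_1,P_2\to p_0(c)$. Thus $J$ is $C^1$ and satisfies (V1).

**Step 2: $J$ satisfies (V2) and (V3).** Feasibility of $p^{ab}$ gives $H\le0$. Combining signals gives superadditivity.

For (V3), take posteriors that are tight for $p^{ab}$ and have supports $\{x_n,c_n\}$, possibly singletons, with $x_n\to a$. Along a subsequence, $c_n\to c$ and the posteriors converge to a tight posterior supported in $\{a,c\}$. If $c\in\{a,b\}$, then $H=0$. Otherwise, no tight pair has states $a'\in(a,c)$ and $b'>c$, since it would cross $\{x_n,c_n\}$ for large $n$. The optimal signal then splits at $c$, so $J(a,b)=J(a,c)+J(c,b)$.

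**Step 3: Uniqueness.** Let $U$ and $\tilde U$ be two solutions, fix $\varepsilon>0$, and set
$$M(a,b)=U(a,b)-\tilde U(a,b)-\varepsilon\phi([a,b]).$$
By (V1), $M<0$ on all sufficiently short non-degenerate intervals. If $M\ge0$ on some non-degenerate interval, take a shortest one, $[a,b]$.

If $U$ is additive at some $c\in(a,b)$, then $M(a,b)\le M(a,c)+M(c,b)<0$, a contradiction. Otherwise, some $\rho$ satisfies
$$\rho P_1+(1-\rho)P_2=w(a,b,\rho)\le\rho\tilde P_1+(1-\rho)\tilde P_2 .$$
Moving $(a,b)$ in the direction $(\rho/f(a),-(1-\rho)/f(b))$ then raises $M$ at a rate of at least $\varepsilon$. This contradicts minimality. Hence $U\le\tilde U$, and equality follows by symmetry.

**Step 4: Plans.** We use the following lemma.

**Lemma 3.** *Let $\tau$ be concentrated on degenerate posteriors and on a family of pairs whose spans are nested or have disjoint interiors. Suppose at most $k$ of these spans have pairwise disjoint interiors. Then there is a plan with at most $\max\{k,1\}$ seeds such that $\tau$ arises by applying some two-state signal to the mass added at each instant.*

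*Proof.* We argue by induction on $k$, for the prior restricted to any interval $I$, and take $k$ to be minimal. Since $\phi$ is atomless, the posteriors containing any fixed state have $\tau$-measure zero.

If $k\le1$, let $\mathcal C$ be the chain of all spans, and let $I'$ be a point common to them.

If $k\ge2$, take spans $S_1,\dots,S_k$ with disjoint interiors, ordered from left to right. Let $\mathcal C$ be the chain of spans containing both $S_1$ and $S_k$. Let $I'$ be their intersection, or $I$ if there are none. Any other span lies in $I'$, since it can neither contain a member of $\mathcal C$ nor have interior disjoint from one.

Let $c$ be the supremum of the right endpoints of the spans outside $\mathcal C$ that contain $S_1$. Then $c$ lies between $S_1$ and $S_k$. A span outside $\mathcal C$ with $c$ in its interior would overlap, and hence contain, one of these spans, contradicting the definition of $c$. So inside $I'$ the signal splits at $c$. The two parts have parameters $k_1,k_2\ge1$ with $k_1+k_2\le k$. By induction, we can build them and merge them into $I'$.

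In either case, extend $\mathcal C$ to a maximal chain of intervals from $I'$ to $I$. Parametrized by added mass, this chain is a growth path. Label each posterior outside $I'$ by the first time at which it is supported in $\{a(t),b(t)\}$. The posteriors with labels up to $t$ use exactly the prior mass of $[a(t),b(t)]\setminus I'$. Differentiating this mass on each side shows that the average posterior with label $t$ is $\rho(t)\delta_{a(t)}+(1-\rho(t))\delta_{b(t)}$ for almost every $t$. ∎

No plan is worth more than $J(0,1)$. Conversely, modify the optimal signal by disclosing all pairs of length less than $\varepsilon$, at a cost of $O(\varepsilon)$. Lemma 3 then applies with $k\le1/\varepsilon$, and the resulting plan is worth at least as much as the modified signal. This proves part 2.

Finally, $dJ/dt=\rho P_1+(1-\rho)P_2$ along a path. So $J(0,1)$ minus the value of a plan equals
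$$\sum_{\text{merges}}\big[J(a,b)-J(a,c)-J(c,b)\big]+\sum_{\text{paths}}\int\big[\rho P_1+(1-\rho)P_2-\hat w\big]\,dt .$$
Each bracket is non-negative by (V2). This proves part 3. ∎

### A.3. Proof of Theorem 2

Let $q_0(y)=-V_y(y,y)/u_y(y,y)$, and define
$$K(y,x)=V(y,x)+q_0(y)u(y,x),\qquad g(y,x)=K(y,x)-p_0(x).$$
Both $g$ and $g_y$ vanish on the diagonal, so $g=(y-x)^2h(y,x)$ with $h$ analytic. We need three facts.

First, Lemma 1(2) gives $K(y,\cdot)\le p$ for $y\in D$. Hence
$$h(y,x)\le0\quad\text{for distinct }x,y\in D. \tag{3}$$

Second, a pair with weight $\rho$ on $a$ and action $y$ satisfies
$$w-\rho p_0(a)-(1-\rho)p_0(b)=\rho\, g(y,a)+(1-\rho)\,g(y,b). \tag{4}$$
If the pair is tight, this is non-negative, so $h(y,a)\ge0$ or $h(y,b)\ge0$.

Third, $g_y(y,\cdot)$ has the form of $G$ in (1). On the diagonal, $g_{yx}=-2h$ and $g_{yxx}=2(h_y-2h_x)$. Thus
$$h(y,y)=0\ \implies\ h_y(y,y)-2h_x(y,y)>0. \tag{5}$$

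Fix a state $x^*$ and a small open interval $I$ with endpoint $x^*$. We claim that $I$ contains at most eight tight spans with disjoint interiors, where the size of $I$ depends only on $V$ and $u$.

Suppose there are nine. Keeping every other one gives five disjoint spans. By Lemma 2, they contain points $d_1<\dots<d_5$ of $D$. The middle span contains $x$ and $y$ with $h(y,x)\ge0$.

If $h(x^*,x^*)\ne0$, then $h$ has a constant strict sign on $I^2$. This contradicts either (3) or $h(y,x)\ge0$.

If $h(x^*,x^*)=0$, then $\nabla h\neq0$ by (5). By the implicit function theorem, $h$ locally has the sign of $\pm(y-k(x))$ or of $\pm(x-k(y))$, for an analytic function $k$. For small $I$, $k$ is monotone on $I$. So on $I^2$, $h$ has the sign of a function that is monotone in each variable and strictly monotone in one. Moving $x$ to one of $d_1,d_5$ and $y$ to one of $d_2,d_4$, each in the direction that raises this function, makes $h$ strictly positive. This contradicts (3) and proves the claim.

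By compactness, finitely many points cut $[0,1]$ into such intervals. Each cut point lies in at most two spans of a family with disjoint interiors. This gives the bound $N$, and Lemma 3 gives the plan. Since the signal is optimal, the two-state signals it applies are optimal at almost every instant. ∎

### A.4. Proof of Theorem 3

We call a set or function *definable* if it is globally subanalytic. This class contains restricted analytic functions and is closed under algebraic operations, finite Boolean operations, projections, suprema, and differentiation. A definable subset of $\mathbb R$ is a finite union of points and intervals. A definable function of one variable is piecewise analytic, and is constant or strictly monotone on each of finitely many pieces (van den Dries and Miller, 1994, 1996).

#### A.4.1. Two-State Calculus

For $a<b$ and a *ratio* $m\ge0$, consider the posterior $\mu=(m\delta_a+\delta_b)/(1+m)$. It has weight $\rho=m/(1+m)$ on $a$ and an action $y\in(a,b]$. We identify it with the triple $\theta=(a,y,b)$. Let $q$ and $r$ solve (2), so that $q=-\int V_y\,d\mu/\int u_y\,d\mu>0$. Define
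$$F_\theta=V(y,\cdot)+q\,u(y,\cdot),\qquad G_\theta=V_y(y,\cdot)+q\,u_y(y,\cdot)+r\,u(y,\cdot),\qquad \sigma_\theta=F_\theta'(a).$$
Since $G_\theta$ vanishes at $a$ and $b$, (1) gives $G_\theta'(a)<0<G_\theta'(b)$. Differentiating (2) and averaging under $\mu$ gives
$$q_a=\frac{\rho\,G_\theta'(a)}{-\int u_y\,d\mu}\le0,\qquad q_b=\frac{(1-\rho)\,G_\theta'(b)}{-\int u_y\,d\mu}>0, \tag{6}$$
with $q_a<0$ if $m>0$.

The value of a unit of state $b$, when state $a$ costs $P$, is
$$\Phi(m;a,P,b)=(1+m)\,w(a,b,\rho)-mP .$$
Direct differentiation gives
$$\Phi_m=F_\theta(a)-P,\qquad \Phi_a=m\sigma_\theta,\qquad \operatorname{sign}\Phi_{mm}=\operatorname{sign}w_{\rho\rho}=\operatorname{sign}(q_y-r). \tag{7}$$
We always have $\Phi(m;a,p(a),b)\le p(b)$, with equality iff $\mu$ is tight. For a tight pair, $F_\theta\le p$, with equality at $a$ and $b$. This property is preserved under limits.

#### A.4.2. Reduction to a Local Statement

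Take the plan from Theorem 2. Fix one of its paths, a time $t_0$, and one side of $t_0$. Let $I$ be a small open time interval on that side, with endpoint $t_0$. By compactness, it suffices to show that, for small enough $I$, the states added during $I$ are all disclosed or form a single arc.

We may therefore assume that pairs have positive mass in every such $I$. Let $A$ and $B$ be the open intervals swept by $a(t)$ and $b(t)$ during $I$. Let $(a^*,b^*)=(a(t_0),b(t_0))$. We shrink $I$ whenever needed. We say that $t_0$ is a *seed* if $a^*=b^*$.

Suppose first that $t_0$ is not a seed. By Lemma 1(3), later tight pairs on the path have higher actions. So the tight pairs on $\{a(t),b(t)\}$ converge to a triple $\theta^*=(a^*,y^*,b^*)$ as $t\to t_0$ within $I$. We mark quantities at $\theta^*$ with a star.

The action of a tight pair on the path exceeds the actions of almost all posteriors inside its span. Hence $\int_a^bu(y,x)\,d\phi\le0$. It follows that $y^*>a^*$, so the limit ratio $m^*$ is finite. We may thus restrict $m$ to a small *window* around $m^*$.

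At the limit, $\Phi_m=0$ and $\Phi_{mm}\le0$. We call $\theta^*$ *degenerate* if $\Phi_{mm}=0$, that is, if $q_y^*=r^*$. If $m^*>0$, then we may assume $B\cap D=\emptyset$. This is because a state $b\in B\cap D$ lies inside the spans of later pairs, whose actions would exceed $b$, whereas $y^*<b^*$.

At a seed we use the next lemma, which concerns the property
$$\Phi_m\ge0\ \implies\ \Phi_{mm}<0. \tag{S}$$

**Lemma 4.** *Suppose $t_0$ is a seed, and move the origin of states and actions to $a^*=b^*$. For all small $a<0<b$:*

1. *If $P>p_0(a)$, then $\Phi(\cdot\,;a,P,b)$ satisfies (S) and is decreasing for large $m$.*
2. *If $D$ accumulates at $0$ from the left, the same holds for $P=p_0(a)$. Moreover, $b\notin D$, and $h_y>0$ near the origin.*

*Proof.* Since $\Lambda$ is closed, $0\in D$. Let $s=b-a$. We can write $y-a=(1-\rho)s\kappa_1$ and $b-y=\rho s\kappa_2$, where the $\kappa_i$ are analytic in $(a,b,\rho)$ and equal one when $a=b$. By (4),
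$$w-\rho p_0(a)-(1-\rho)p_0(b)=s^2\rho(1-\rho)\,n,\qquad n=(1-\rho)\kappa_1^2h(y,a)+\rho\kappa_2^2h(y,b). \tag{8}$$
Here $n=h(0,0)+O(s)$. This expansion and the next also hold for derivatives in $\rho$. Tight pairs have $n\ge0$, so $h(0,0)\ge0$. If $h(0,0)>0$, then $w_{\rho\rho}<0$.

Suppose $h(0,0)=0$. At the origin, let $c=h_y-2h_x$ and $\lambda=h_y-h_x$, so that $h_y=2\lambda-c$ and $h_x=\lambda-c$. By (5), $c>0$. Expanding (8) gives
$$n=(2\lambda-c)b+(\lambda-c)a-\lambda\rho s+O(s^2). \tag{9}$$

We claim that $\lambda>0$. Suppose not. Then $h_x<0$, so by (3) no small negative state lies in $D$. Take a tight pair $(a,y,b)$ on the path, and let $\alpha=-a$. Every state in $(a,b)$ is either disclosed and non-negative, or belongs to a pair surrounding $0$. So all these states induce non-negative actions, and $y>0$. Hence $\int_a^bu(0,x)\,d\phi\ge0$, which gives
$$\alpha/s\le1/2+o(1).$$

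The price line is tangent to $w$ at $\rho$. By (8) and (9),
$$p(a)-p_0(a)=s^2(1-\rho)^2(n+\rho n_\rho)=(y+\alpha)^2\big[-\lambda(\alpha-2y)-c(b-\alpha)+O(s^2)\big].$$
Since $0\in D$, this is at least $g(0,a)=(c-\lambda)\alpha^3+O(\alpha^4)$. Now use $(y+\alpha)^2(\alpha-2y)\le\alpha^3$, $\lambda\le0$, and $\alpha\le y+\alpha\le s$. We obtain $\alpha^3/s^2+b-\alpha\le O(s^2)$, that is,
$$(\alpha/s)^3+1-2\alpha/s\le O(s).$$
For $\alpha/s\le1/2+o(1)$, the left side is at least $1/8-o(1)$. This contradiction proves the claim. It follows that $w_{\rho\rho\rho}=6\lambda s^3+O(s^4)>0$.

Thus, whether or not $h(0,0)=0$, once $\Phi_{mm}\ge0$ the function $\Phi_m$ is strictly increasing from then on. Also, $\Phi_m\to p_0(a)-P$ as $m\to\infty$. If $P>p_0(a)$, then $\Phi_m$ is negative for large $m$ and wherever $\Phi_{mm}\ge0$. This proves part 1.

In part 2, (3) gives $h(0,0)=0$ and $h_x\ge0$. Hence $\lambda\ge c$ and $h_y>0$. Then $h(b,0)>0$, so $b\notin D$ by (3). At $\rho=1$, (8) and (9) give
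$$w_{\rho\rho}=2s^2\big[cb-(3\lambda-c)a+O(s^2)\big]>0 .$$
So for $P=p_0(a)$, $\Phi_m$ eventually increases to zero, and the same argument applies. ∎

#### A.4.3. Lower States Do Not Switch Infinitely Often

We show that, for small $I$, either $A\subset D$ or $A\cap D=\emptyset$.

Call a component $(a_2,a_1)$ of $A\setminus D$ a *gap* if both its endpoints lie in $A$. If there are no gaps near $a^*$, the claim follows. So suppose that gaps accumulate at $a^*$.

States in a gap are never disclosed. Let $\theta_1=(a_1,y_1,b_1)$ and $\theta_2=(a_2,y_2,b_2)$ be the limits of their pairs at the two ends of the gap. Then $b_1<b_2$ and $y_1<y_2$. At almost every state of the gap, $p'$ equals the slope $\sigma$ of its pair, by Lemma 1(2). Since $p-p_0$ is positive in the gap and vanishes at its ends,
$$\sigma_{\theta_1}-p_0'(a_1)\le0\le\sigma_{\theta_2}-p_0'(a_2). \tag{10}$$

**Case 1: $t_0$ is not a seed, and $\theta^*$ is degenerate or $m^*=0$.** Let $\Delta$ denote the change from $\theta_1$ to $\theta_2$. The function $F_{\theta_2}-F_{\theta_1}$ is non-positive at $a_1$ and non-negative at $a_2$, so it vanishes somewhere in $[a_2,a_1]$. As the gap approaches $a^*$, this gives $\Delta q=(r^*+o(1))\Delta y$. Expanding $q$ then yields
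$$(q_a^*+o(1))\Delta a+(q_b^*+o(1))\Delta b=(r^*-q_y^*+o(1))\Delta y .$$

If $m^*>0$, then $\theta^*$ is degenerate, and both terms on the left are positive by (6). So $\Delta a=o(\Delta y)$. If $m^*=0$, mass balance gives $\Delta a=o(\Delta b)$. Then $\Delta b=O(\Delta y)$, and again $\Delta a=o(\Delta y)$. In both cases,
$$\Delta\big(\sigma-p_0'(a)\big)=\big(G_{\theta^*}'(a^*)+o(1)\big)\Delta y<0,$$
contradicting (10).

**Case 2: $t_0$ is a seed, or $\theta^*$ is non-degenerate and $m^*>0$.** Here $B\cap D=\emptyset$. For $(a,b)\in A\times B$, the function $\Phi(\cdot\,;a,p_0(a),b)$ has a unique maximizer $m(a,b)$, which is non-degenerate when positive. For each $a$, if $m(a,b)>0$ then the same holds at all larger $b$.

At a seed, these facts follow from Lemma 4(2), since $m(a,b)>0$ iff $h(b,a)>0$. Otherwise we maximize over the window, and they follow from the implicit function theorem, since $p(a^*)=p_0(a^*)$.

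Let $T(a,b)$ be the maximum value, and let $\omega(a,b)=\sigma_\theta-p_0'(a)$ at the maximizer. By (7), $T_a=m\omega$. Where $m>0$, we have $F_\theta(a)=p_0(a)$. Varying $b$ in this equation gives $dq=r\,dy$, and hence
$$\omega_b=\frac{G_\theta'(a)\,q_b}{r-q_y}<0 .$$
Define
$$\beta(a)=\inf\{b\in B:T_a(a,b)<0\},$$
with $\beta(a)=\sup B$ if the set is empty. Then $T_a<0$ for $b>\beta(a)$, and $T_a\ge0$ for $b\le\beta(a)$. The ends of a gap have ratios $m(a_i,b_i)>0$, so (10) gives
$$b_1\ge\beta(a_1),\qquad b_2\le\beta(a_2). \tag{11}$$

The function $\beta$ is definable, so we may assume it is analytic and monotone on $A$. Since $b_1<b_2$, (11) forces it to be strictly decreasing. Thus $T(\cdot,b)$ is maximized over $A$ at $\beta^{-1}(b)$. If each upper state made this choice, the density of lower states demanded would be
$$d(a)=m(a,\beta(a))\,f(\beta(a))\,|\beta'(a)| .$$
By definability, we may assume that either $d\le f$ on $A$ or $d>f$ on $A$.

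*Suppose $d\le f$.* Take a gap. By (11), $\beta^{-1}$ maps $[b_1,b_2]$ into $[a_2,a_1]$. We can therefore pool each $b\in[b_1,b_2]$ with $\beta^{-1}(b)$, in the maximizing ratio, and disclose the rest of the gap. This yields
$$\int_{a_2}^{a_1}p_0\,d\phi+\int_{b_1}^{b_2}\max_aT(a,b)\,d\phi(b).$$
On the same states, the optimal signal yields this expression with $\max_aT$ replaced by $\Phi(m;a,p_0(a),b)$, evaluated at the pairs it actually uses. At those pairs, $\Phi_m=p(a)-p_0(a)>0$, so $\Phi<T(a,b)$. The change is a strict improvement, a contradiction.

*Suppose $d>f$.* Take a gap that is followed by a later gap within $I$. We first show that $b_2=\beta(a_2)$.

If not, then $b_2<\beta(a_2)$. Consider the first subsequent time at which $b(t)\ge\beta(a(t))$. It exists by (11) for the later gap. Before that time no gap can begin, so $a(t)$ stays in $D$. A tight pair whose lower state is interior to $D$ has $\omega=0$, and hence $b=\beta(a)$. So there is no pairing before that time. Since $B\cap D=\emptyset$, $b(t)$ remains equal to $b_2$, while $\beta(a(t))$ weakly rises. The inequality $b(t)\ge\beta(a(t))$ is then never reached, a contradiction.

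Thus $b_2=\beta(a_2)$. By (10) and continuity, $\omega(a_2,b_2)=0$, and the zero set of $\omega$ near this point is the graph of $\beta$. In the gap near $a_2$, the functions $b(a)$ and $e=p-p_0$ solve
$$b'=-\frac{f(a)}{m f(b)},\qquad e'=\sigma-p_0'(a),$$
where $m$ and $\sigma$ are analytic in $(a,e,b)$ by non-degeneracy. At $a_2$ we have $e=e'=0$ and
$$e''=\omega_a+\omega_bb'=\omega_b\,(b'-\beta').$$
The inequality $d>f$ means that $b'>\beta'$. Hence $e''<0$, contradicting $e>0$ in the gap.

#### A.4.4. If $A\subset D$, the Signal Is a Mixed Arc

Almost every $b\in B$ is disclosed or paired with a state in $A$. So for almost every $b\in B$,
$$p(b)=\sup\{\Phi(m;a,p_0(a),b):a\in A,\ m\ge0\}.$$
The right side is definable, and hence continuous near $b^*$. The equality therefore holds throughout $B$ for small $I$. It follows that the set of tight pairs with $a\in A$ and $b\in B$ is definable.

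Such pairs accumulate at $b^*$. By definability and the proof of Lemma 2(3), we may assume that every $b\in B$ belongs to exactly one tight posterior, a pair $(a(b),y(b),b)$, and that $a(\cdot)$ and $y(\cdot)$ are analytic.

By Lemma 1(3), $y(\cdot)$ is increasing. The function $a(\cdot)$ is non-increasing, and it is non-constant because $\phi$ is atomless. Being analytic, it is strictly decreasing. The rest of $A$ is disclosed. Finally, $F_\theta\le p=p_0$ on the open set $A$, with equality at $a(b)$. This gives (M).

#### A.4.5. If $A\cap D=\emptyset$, the Signal Is a Pure Arc

Now all lower states are paired, and $p'(a)=\sigma$ almost everywhere on $A$. Since $\Lambda$ is closed, there is a tight ratio at every time in $I$.

We claim that, for small $I$, this ratio is unique, positive, and a non-degenerate maximizer of $\Phi$. Given the claim, it is locally an analytic function of $(a,P,b)$, where $P=p(a)$. Then $a$ and $P$, as functions of $b$, solve the analytic system
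$$\frac{da}{db}=-\frac{m f(b)}{f(a)},\qquad \frac{dP}{db}=\sigma\,\frac{da}{db}. \tag{12}$$
So $a(b)$ and $y(b)$ are analytic, with $a'<0$. The first equation in (12) is the first equation in (P). For fixed $b_0$, the function $b\mapsto F_{\theta(b)}(b_0)$ is maximized at $b_0$. Its first-order condition is $dq=r\,dy$.

It remains to prove the claim. If $t_0$ is not a seed, $\theta^*$ is non-degenerate, and $m^*>0$, it follows from the implicit function theorem. There are two other cases.

**Case 1: $t_0$ is not a seed, and $\theta^*$ is degenerate.** Let $\delta=|a(t)-a^*|+|b(t)-b^*|$. On the window, write
$$\Phi_m(m;a(t),p(a(t)),b(t))=\pi(m)+\Theta(m),$$
where $\pi(m)=\Phi_m(m;a^*,p(a^*),b^*)$. Then $\Theta$ and $\Theta'$ are $O(\delta)$.

We have $p(a(t))-p(a^*)=\sigma^*(a(t)-a^*)+o(\delta)$. By degeneracy, $F_\theta(a)$ has zero derivative in $y$ at $\theta^*$. So (7) gives
$$\Theta(m^*)=u(y^*,a^*)\big[q_a^*(a(t)-a^*)+q_b^*(b(t)-b^*)\big]+o(\delta).$$
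The two ends move in opposite directions. If $m^*=0$, mass balance also gives $a(t)-a^*=o(\delta)$. By (6), $\Theta(m^*)$ therefore has a fixed sign on $I$ and is of exact order $\delta$. The same holds for $\Theta$ throughout a sufficiently small window.

Critical points satisfy $\pi(m)=-\Theta(m)$. Since tight pairs exist, $\pi$ is not identically zero. So it vanishes at $m^*$ to a finite order $k\ge2$. As $m^*$ is a maximizer at the limit, $\pi$ is strictly decreasing on the window.

All critical points thus lie on one side of $m^*$, at a distance of exact order $\delta^{1/k}$. At such points $\pi'$ is negative and of exact order $\delta^{(k-1)/k}$, which dominates $\Theta'$. Every critical point in the window is therefore a non-degenerate local maximum, and so there is at most one.

If $m^*=0$, the existence of tight pairs forces $\Theta>0$. Then $\Phi_m>0$ at $m=0$, so the ratio zero is not tight. This proves the claim in Case 1.

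**Case 2: $t_0$ is a seed, or $\theta^*$ is non-degenerate and $m^*=0$.** Property (S) holds, by Lemma 4(1) at a seed and by strict concavity on the window otherwise. So the maximizer is unique and locally Lipschitz in $(a,P,b)$. It is positive, and then non-degenerate, exactly when
$$Z:=\Phi_m(0;a,P,b)=K(b,a)-P>0 .$$
The path thus solves (12), which now has a locally Lipschitz right side. We must show that $Z>0$ on $B$ for small $I$.

At a zero of $Z$, both derivatives in (12) vanish, so $dZ/db=K_y(b,a)$. The function $K_y(b,\cdot)$ vanishes at $b$ and satisfies (1). Hence, for interior states $a<b$, $K_y(b,a)$ has the sign of $\ell(b)-a$. Here $\ell(b)$ is the supremum of the states $x<b$ with $K_y(b,x)>0$, or the lowest state if there are none. The function $\ell$ is definable, so we may assume it is monotone on $B$.

*Suppose $\ell$ is non-decreasing.* Then $\ell(b)-a(b)$ is non-decreasing, so we may assume it has a constant sign on $B$. If it is identically zero, then $a(b)$ is constant and there is no pairing, contrary to assumption. Otherwise, all zeros of $Z$ are crossed in the same direction, so there is at most one.

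*Suppose $\ell$ is strictly decreasing.* Let $b_0$ be the first zero of $Z$ after a point where $Z>0$, and let $(a_0,P_0)$ be the values there. Then $K_y(b_0,a_0)\le0$, so $\ell(b)<a_0$ for all $b>b_0$. Hence $K(b,a_0)-P_0<0$ for all $b>b_0$, and the constants $(a_0,P_0)$ solve (12) from $b_0$ on. By uniqueness of solutions, $Z$ stays negative. So $\{Z>0\}$ is an interval.

In either case, $\{Z>0\}$ has finitely many components. Since pairs accumulate at $b^*$, we have $Z>0$ on $B$ for small $I$. This proves the claim.

Finally, $p=p_0$ on disclosed intervals and on the lower interval of a mixed arc. On every other interval, $p$ is given by $F_\theta$ at the corresponding state of an analytic arc, with $a'\neq0$ on pure arcs. So $p$ is analytic on each interval. ∎
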